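# Convexity Determines the Communication Complexity of Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regression problem with $d$ variables is shared additively among $s$ servers, and a coordinator wants a $(1+\varepsilon)$-approximate solution. We prove a dichotomy for all continuous, even, monotone losses of at most quadratic growth. If the loss is convex, $\tilde O(sd^2+sd/\varepsilon^2)$ bits suffice. If it is not, the complexity is $\tilde\Theta(sd^2/\varepsilon^2)$ for $d\gtrsim\log(1/\varepsilon)$, even with unlimited interaction and computation. We also determine the complexity of $\ell_p$-regression for every $0<p\le2$ up to logarithmic factors. This was previously known only for $p=2$.

## 1. Introduction

In the *arbitrary partition model* there are $s\ge2$ servers. Server $j$ holds $C^j\in\mathbb R^{n\times(d+1)}$, whose entries are multiples of $1/M$ of magnitude at most $M$. Let $C=[A\ b]=\sum_jC^j$. For a loss $L:\mathbb R\to[0,\infty)$, write
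$$L(y)=\sum_iL(y_i),\qquad f(x)=L(Ax-b),\qquad f^*=\inf_x f(x).$$
With probability at least $2/3$, the coordinator must output $x$ with $f(x)\le(1+\varepsilon)f^*$, where $0<\varepsilon\le1/2$.

Servers speak only in reply to the coordinator. Coins are public, rounds are unlimited, and the cost is the worst-case total number of bits. Put $N=sndM/\varepsilon$. Tildes hide factors $\log^{O(1)}N$.

Call $L$ **admissible** if it is continuous, even, zero exactly at $0$, nondecreasing on $[0,\infty)$, and $L(t)/t^2$ is nonincreasing on $(0,\infty)$. Convex examples are $|t|^p$ for $1\le p\le2$, Huber, and log-cosh. Non-convex examples are $|t|^p$ for $0<p<1$, Tukey, Cauchy, and $\min(t^2,1)$.

### Previous results

The best known bounds for $\ell_p$-regression are those of Li, Lin and Woodruff [LLW23], together with a folklore sketching bound of $sd^2/\varepsilon^2$. Logarithmic factors are omitted below.

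| | Previous lower bound | Previous upper bound | Tight bound |
|---|---|---|---|
| $0<p<1$ | $sd^2+sd/\varepsilon^2$ | $sd^2/\varepsilon^2$ | $sd^2/\varepsilon^2$ (new) |
| $p=1$ | $sd^2+sd/\varepsilon^2$ | $sd^2/\varepsilon^2$ | $sd^2+sd/\varepsilon^2$ (new) |
| $1<p<2$ | $sd^2+sd/\varepsilon$ | $sd^2/\varepsilon+sd/\varepsilon^{O(1)}$ | $sd^2+sd/\varepsilon$ (new) |
| $p=2$ | $sd^2+sd/\varepsilon$ | $sd^2+sd/\varepsilon$ | $sd^2+sd/\varepsilon$ |

The protocols of [VWW20, GLP+24] concern the easier model in which each row lies on one server. The open problems of [LLW23] were to close the gaps for $p<2$ and to remove a factor $d/\varepsilon^{O(1)}$ from the input-sparsity term of the running time.

### New results

**Theorem 1 (dichotomy).** Let $L$ be admissible.

- **(a)** If $L$ is convex, $\tilde O(sd^2+sd/\varepsilon^2)$ bits suffice.
- **(b)** In all cases, $\tilde O(sd^2/\varepsilon^2)$ bits suffice.
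- **(c)** If $L$ is not convex, there is a constant $K_L$ such that, for all $s\ge2$ and $d\ge K_L\log(1/\varepsilon)$, every protocol needs
$$\Omega_L\!\left(\frac{sd^2}{\varepsilon^2\log^5(d/\varepsilon)}\right)$$
bits. This holds already for $n=O_L(d\varepsilon^{-2}\log(d/\varepsilon))$ and $M=\mathrm{poly}(sd/\varepsilon)$.

For example, at $\varepsilon=d^{-1/2}$ every convex admissible loss costs $\tilde\Theta(sd^2)$ bits, and every non-convex one costs $\tilde\Theta(sd^3)$.

**Theorem 2 ($\ell_p$-regression).** Fix $p\in(0,2]$. For $n$ and $M$ sufficiently large polynomials in $sd/\varepsilon$, the complexity is given by the last column of the table, up to logarithmic factors. The upper bounds hold for all $n,M$. For $1\le p\le2$, they are achieved with time $\tilde O(\mathrm{nnz}(C^j)+\mathrm{poly}(d/\varepsilon))$ at server $j$ and $\tilde O(n+s\,\mathrm{poly}(d/\varepsilon))$ at the coordinator.

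This answers both questions up to logarithmic factors. For $1\le p<2$, a summary that approximates the objective everywhere needs $\tilde\Omega(d^2/\varepsilon^2)$ bits [Li26], so our protocols must optimize the objective without learning it.

### Ideas

For convex losses, we spend $\tilde O(sd^2)$ bits to learn the geometry of the problem coarsely. After that, $\tilde O(sd)$ bits buy an unbiased gradient that is bounded in the dual of the problem's own Orlicz norm (Lemma 8). Mirror descent then needs a number of steps that depends only logarithmically on $d$. Euclidean stochastic gradient descent with Lewis weights [DLS18] does not have this property.

For non-convex losses, any failure of convexity produces exponentially many equally good candidate solutions. We single out one of them by a weak correlation between two servers. Theorem 10 is a general lower bound for finding such a correlation.

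Below, "whp" means with probability $1-N^{-c}$ for any desired constant $c$. We may assume $N$ exceeds a large constant. Protocols abort if they exceed their budgets. We use the **VC theorem** [Ver18, §8.3]: for a class of events of VC dimension $v$ and $m$ independent samples, the expected maximum difference between empirical and true probabilities is $O(\sqrt{v/m})$.

## 2. Three primitives

An array is *short* if its entries are integers of magnitude $N^{O(1)}$ divided by one common such integer. A *query* asks for $w^\top Cz$, where $w,z$ are short vectors known to everyone. The first lemma removes all dependence on the condition number; compare the "middle bits" technique of [GLP+24].

**Lemma 3 (conditioning).** With $\tilde O(sd^2)$ bits, whp the coordinator either solves the problem exactly or reduces it to an instance with at most $d$ variables in which:

1. $C$ is short and has all singular values in $[1/2,2]$;
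2. each query can be answered exactly with $O(s\log N)$ bits;
3. the loss is $t\mapsto L(\varsigma t)/L(\varsigma)$, for some $\varsigma\ne0$ known to the coordinator.

*Proof.* Scale the shares to be integral, absorbing the scale into $L$. Take a public sparse sign embedding $\Pi$ [NN13]. It has $\tilde O(d)$ rows and $\tilde O(1)$ nonzeros per column, and whp it preserves Euclidean norms on $\mathrm{col}(C)$ within $1\pm0.1$.

The coordinator learns $\Pi C$ exactly, and $\ker\Pi C=\ker C$. If $b\in\mathrm{col}(A)$ or $A=0$, it outputs an exact solution. Otherwise it discards redundant columns of $A$, so that $C$ has full column rank.

Choose an upper triangular $R_0$ such that $\Pi CR_0$ has orthonormal columns. Round $KR_0$ to an upper triangular integer matrix $R$. For a large enough integer $K=N^{O(1)}$, we have $\|C(R/K-R_0)\|\le0.1$. Hence $[A'\ b']=CR/K$ satisfies (1), and $R$ is invertible. Writing $R$ in blocks,
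$$A'x-b'=\frac{r_{22}}K\left(A\,\frac{R_{11}x-r_{12}}{r_{22}}-b\right).$$
This gives the reduction and (3).

After clearing denominators, the answer to a query is an integer of magnitude less than $P/2$, for some $P=N^{O(1)}$. So the coordinator broadcasts only $R\bmod P$, and the servers return their contributions modulo $P$. ∎

In Sections 2–4 we work with this instance and keep the original notation. Now $L(1)=1$, and every residual has a coordinate of magnitude at least $1/(2\sqrt n)$. Therefore
$$1/(4n)\le f^*\le f(0)\le4n.\tag{1}$$

The next two lemmas use the subsampling method of [IW05].

**Lemma 4 (recovery).** Let $L(y)\le W$, $\theta>0$ and $0<\delta\le1$. Let $I$ contain each index independently with probability $\alpha$, and put $K=O(\alpha W/L(\theta)+\log N)$. Then $O(K\delta^{-2}\log N)$ oblivious $\{0,\pm1\}$ linear measurements whp yield estimates with $|\hat y_i-y_i|\le\delta\theta$ for all $i\in I$. Each estimate is a median of linear forms in $y$. Also, whp at most $4K$ indices in $I$ have $|y_i|\ge\theta/2$.

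*Proof.* Admissibility gives $\min(1,t^2/\theta^2)\le L(t)/L(\theta)$. By Chernoff's bound, whp $\sum_{i\in I}\min(1,y_i^2/\theta^2)\le K$. This proves the last claim. It also shows that $y_I$ has squared norm at most $K\theta^2$ once its $K$ largest entries are removed.

CountSketch [CCF02] with $O(k\log N)$ measurements whp estimates every entry, by a median, within $k^{-1/2}$ times the norm outside the $k$ largest entries. Take $k=\lceil K/\delta^2\rceil$. ∎

Let $h=\lceil\log_2 2n\rceil$.

**Lemma 5 (sampling).** Let $L$ be convex and $k,W\ge1$. Suppose the coordinator knows $O(\log N)$ short vectors $z^l$ such that each $y^l=Cz^l$ satisfies $L(y^l)\le W$. Let $q_i$ be the least element of $\{1,1/2,\dots,2^{-h}\}$ that is at least $\min(1,k\max_lL(y^l_i))$. With $\tilde O(s(d+kW))$ bits, whp it obtains a set containing each $i$ independently with probability $q_i$, together with $q_i$ and all $y_i^l$ for the members. The set has size $\tilde O(kW)$.

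*Proof.* Draw public uniform $\xi_i\in[0,1]$. The desired set is $\{i:\xi_i\le q_i\}$. Let $I_j=\{i:\xi_i\le2^{-j}\}$, and define $\theta_j>0$ by $kL(\theta_j)=2^{-j-1}$.

Broadcast the $z^l$. For each $l$ and each $j<h$, apply Lemma 4 to $y^l,I_j,\theta_j$ with $\delta=1/4$. List the indices whose estimate has magnitude at least $3\theta_j/4$. Also list all of $I_h$. Whp the list has size $\tilde O(kW)$.

A desired index with $q_i=2^{-j}$ and $j<h$ lies in $I_j$ and has some $|y_i^l|>\theta_j$. So every desired index is listed. Query all $y_i^l$ on the list, compute $q_i$, and keep the desired indices. ∎

## 3. Convex losses

Let $L$ be convex and admissible. Fix a subgradient $L'$ with $L'(0)=0$, and a minimizer $x^*$ of $f$. On $(0,\infty)$, the ratio $L(t)/t$ is nondecreasing, $L(t)/t^2$ is nonincreasing, and $L'(t)\le2L(t)/t$. Considering the cases $|r|\le t$ and $|r|>t$ gives, for $t>0$ and $\mu=\max(L(r),L(t))$,
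$$\frac{L(t)}t|r|\le\mu,\qquad |L'(r)|\,t\le2\mu,\qquad L'(r)^2\le4\mu\frac{L(t)}{t^2}.\tag{2}$$

The Orlicz norm $\|y\|_L=\inf\{u>0:L(y/u)\le1\}$ satisfies
$$\|y\|_L\le\max(1,L(y)),\qquad L(y)\le\max(1,\|y\|_L^2).$$

### 3.1 A coarse copy of the norm

The following one-sided embedding is in the spirit of [CW15].

**Lemma 6.** There is a random matrix $S$ with $\tilde O(d)$ rows, for which the coordinator can learn $SC$ with $\tilde O(sd^2)$ bits, such that:

- whp, $\|Sy\|_1\ge\|y\|_L$ for all $y\in\mathrm{col}(C)$;
- $\mathbb E\|Sy\|_1\le80(h+1)\|y\|_L$ for each fixed $y$.

*Proof.* Define $\theta_j>0$ by $L(\theta_j)=2^{-j}$, for $0\le j\le h$. A *block* consists of the independent rows $\eta_j/\theta_j$, where each entry of $\eta_j$ is independently a random sign with probability $2^{-j}$ and zero otherwise. Stack $m$ independent blocks and multiply by $40/m$. The servers only answer queries with the vectors $\eta_j$.

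Let $L(y)=1$. Splitting the coordinates at $\theta_j$ and using the two monotone ratios,
$$\mathbb E|\langle\eta_j,y\rangle|\le2^{-j}\sum_{|y_i|>\theta_j}|y_i|+\Big(2^{-j}\sum_{|y_i|\le\theta_j}y_i^2\Big)^{1/2}\le2\theta_j.$$
This proves the second claim.

The coordinates with $|y_i|\ge\theta_h$ carry loss at least $1/2$. For each of them, let $j(i)$ be the least $j$ with $|y_i|\ge\theta_j$. Then $2^{-j(i)}\ge L(y_i)/2$. So with probability at least $1-e^{-1/4}$, some such $i$ is in the support of $\eta_{j(i)}$. By symmetry of its sign, we then have $|\langle\eta_{j(i)},y\rangle|\ge\theta_{j(i)}$ with conditional probability at least $1/2$.

Thus each block contributes at least $1$ with probability at least $1/10$. Hence $\|Sy\|_1\ge2$ except with probability $e^{-m/80}$.

Since $|y_i|\le\theta_0\le2^j\theta_j$, we always have $\|Sy\|_1\le H\|y\|_L$ for some $H=N^{O(1)}$. The $\|\cdot\|_L$-unit sphere of $\mathrm{col}(C)$ has a $1/H$-net of size $(3H)^{d+1}$. A union bound with $m=O(d\log N)$ proves the first claim. ∎

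**Fixing the scale.** Let $\Gamma=8000(h+1)$. For each power of two $W\in[1/(4n),8n]$, apply Lemma 6 to $L/W$, obtaining $S_W$. Choose the least $W$ for which some $x_0$ satisfies $\|S_W(Ax_0-b)\|_1\le\Gamma$. By (1) and Markov's inequality, the power of two in $[f^*,2f^*)$ qualifies with probability at least $0.99$. Replace $L$ by $L/W$. Then
$$1/2\le f^*\le f(x_0)\le\Gamma^2,\qquad\|A(x_0-x^*)\|_L\le2\Gamma^2.\tag{3}$$

### 3.2 A balanced quadratic form

Let $a_i$ be the rows of $A$. Zero rows are omitted wherever $t_i$ appears in a denominator. For positive definite $Q$, define
$$t_i=(a_i^\top Q^{-1}a_i)^{1/2},\qquad\Phi(Q)=d\sum_i\frac{L(t_i)}{t_i^2}a_ia_i^\top.$$
Write $Q\approx_\kappa Q'$ for $Q/\kappa\preceq Q'\preceq\kappa Q$. The two monotone ratios show that $\Phi$ is order-preserving and that
$$Q\approx_\kappa Q'\implies\Phi(Q)\approx_{\sqrt\kappa}\Phi(Q').\tag{4}$$
This contraction is from [CP15, JLLS24]. We combine it with a decreasing ridge term, as in [KLM+14].

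**Lemma 7.** With $\tilde O(sd^2)$ bits, whp the coordinator finds $Q\approx_{64}\Phi(Q)$. For this $Q$, $\sum_iL(t_i)\le64$. It also finds $O(\log N)$ short vectors $z^l$ such that, for all $i$,
$$t_i\le\max_l|a_i^\top z^l|\le O(\sqrt{\log N})\,t_i.\tag{5}$$

*Proof.* Vectors satisfying (5) can be generated without communication for any $Q\approx_{N^{O(1)}}I$. Choose a short $F$ with $4Q^{-1}\preceq FF^\top\preceq5Q^{-1}$, and multiply it by independent random sign vectors. For each vector, the lower bound holds with probability at least $3/16$ by Paley–Zygmund. The upper bound holds whp by Hoeffding's inequality.

By Lemma 3, $\Phi(I)\approx_HI$ for a known $H=N^{O(1)}$. We maintain
$$Q\approx_{32}\Phi(Q)+\lambda I.$$
By (4), this holds initially for $\lambda=H^2$ and $Q=\lambda I$.

The invariant gives $\sum_iL(t_i)=\mathrm{tr}(Q^{-1}\Phi(Q))/d\le32$. So the vectors in (5) have $L(Az^l)=O(\log N)$. Apply Lemma 5 to them with $k=\Theta(d\log N)$, read the $\tilde O(d)$ sampled rows, and set
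$$Q'=\lambda I+d\sum_{i\text{ sampled}}\frac{L(t_i)}{q_it_i^2}a_ia_i^\top.$$
Each term with $q_i<1$ is at most $(d/k)Q\preceq(32d/k)(\Phi(Q)+\lambda I)$. By the matrix Chernoff bound, whp $Q'\approx_2\Phi(Q)+\lambda I$. It follows that $Q'\approx_{64}Q$, then that $\Phi(Q')\approx_8\Phi(Q)$, and finally that $Q'\approx_{32}\Phi(Q')+(\lambda/2)I$.

After $O(\log N)$ steps, $\lambda\le1/(32H^2)$. Throughout, $Q\approx_{N^{O(1)}}I$. At the end,
$$\Phi(Q)\succeq\Phi(\lambda I/32)\succeq\sqrt{\lambda/32}\,H^{-1}I\succeq\lambda I.$$
So dropping the ridge term costs a factor of at most two. ∎

### 3.3 Cheap, bounded gradients

Define $\|g\|_*=\sup\{\langle g,v\rangle:\|Av\|_L\le1\}$.

**Lemma 8.** Let $Q$ be as in Lemma 7, and let $r=Ax-b$. Sample indices independently with probabilities $q_i\ge\min(1,d\max(L(t_i),L(r_i)))$, and put
$$g=\sum_{i\text{ sampled}}L'(r_i)a_i/q_i.$$
Then $\mathbb Eg\in\partial f(x)$ and $\mathbb E\|g\|_*^2=O((f(x)+\log N)^2)$.

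*Proof.* The first claim is immediate. Let $L(Av)\le1$. By (2),
$$\langle\mathbb Eg,v\rangle\le\sum_i|L'(r_i)||a_i^\top v|\le2(f(x)+1).$$

Write $e=g-\mathbb Eg$, $\Phi=\Phi(Q)$ and $X_j=d\,a_j^\top\Phi^{-1}e/t_j$. Expanding $\langle e,v\rangle=(\Phi^{-1}e)^\top\Phi v$ and using (2),
$$\langle e,v\rangle=\sum_jX_j\frac{L(t_j)}{t_j}a_j^\top v\le\max_j|X_j|\sum_j\big(L(t_j)+L(a_j^\top v)\big)\le65\max_j|X_j|.$$

Fix $j$ and let $\beta_i=a_j^\top\Phi^{-1}a_i/t_j$. Since $\Phi^{-1}\preceq64Q^{-1}$, Cauchy–Schwarz gives $|\beta_i|\le64t_i$. With $\chi_i$ the sampling indicators,
$$X_j=\sum_{i:q_i<1}(\chi_i/q_i-1)\,d\,L'(r_i)\beta_i.$$
The terms are independent and centered. By (2), each has magnitude at most $128$, and their total variance is at most
$$\sum_{i:q_i<1}\frac{d^2L'(r_i)^2\beta_i^2}{q_i}\le4d\sum_i\frac{L(t_i)}{t_i^2}\beta_i^2=\frac{4a_j^\top\Phi^{-1}a_j}{t_j^2}\le256.$$
Bernstein's inequality gives $\Pr[|X_j|>u]\le2e^{-\Omega(u)}$. Hence $\mathbb E\max_jX_j^2=O(\log^2N)$. ∎

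If $x$ is short and $f(x)=\tilde O(1)$, such a gradient costs only $\tilde O(sd)$ bits. Apply Lemma 5 with $k=d$ to $r$ and the vectors $Az^l$. Broadcast the $\tilde O(d)$ sampled indices and their rounded coefficients $L'(r_i)/q_i$. Then obtain $g$ by $d$ queries. The sampled rows themselves are never sent.

### 3.4 Optimization

**Lemma 9.** Suppose the coordinator knows $x_0$ and $\Delta=\tilde O(1)$ with $\|A(x_0-x^*)\|_L\le\Delta$. For $T\le N^{O(1)}$, using $\tilde O(sd^2+sdT)$ bits, it finds $\bar x$ such that with probability $1-O(\log^{-2}N)$,
$$f(\bar x)-f^*\le\tilde O(\Delta/\sqrt T)+N^{-2}.$$

*Proof.* Draw a fresh $S$ from Lemma 6, with $m'$ rows. Put $p'=1+1/\log_2m'$ and $|v|=\|SAv\|_{p'}$. Then $|v|\le\|SAv\|_1\le2|v|$. Let
$$\mathcal K=\{x:|x-x_0|\le\Delta\log^3N\}.$$
With probability $1-O(\log^{-2}N)$, we have $x^*\in\mathcal K$ and $\|Av\|_L\le2|v|$ for all $v$. Condition on this event. Then $f=\tilde O(1)$ on $\mathcal K$, and the dual norm of $|\cdot|$ is at most $2\|\cdot\|_*$.

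For $1<q\le2$, the function $\frac12\|\cdot\|_q^2$ is $(q-1)$-strongly convex with respect to $\|\cdot\|_q$ [BCL94]. So $\psi(x)=|x-x_0|^2/(2(p'-1))$ is $1$-strongly convex with respect to $|\cdot|$. Let
$$x_t=\arg\min_{x\in\mathcal K}\Big(\psi(x)+\eta\sum_{u<t}\langle g_u,x\rangle\Big),$$
where $g_t$ is the gradient of Lemma 8 at $x_t$. The regret bound for follow-the-regularized-leader [Sha12, Theorem 2.11] gives
$$\sum_{t=1}^T\langle g_t,x_t-x^*\rangle\le\psi(x^*)/\eta+4\eta\sum_{t=1}^T\|g_t\|_*^2.$$
Take $\eta=\Delta/\sqrt T$ and let $\bar x$ be the average iterate. By convexity and Lemma 8, $\mathbb Ef(\bar x)-f^*=\tilde O(\Delta/\sqrt T)$.

In the actual protocol, the query points and gradient coefficients are rounded to precision $N^{-c}$, and the regret bound is applied to the gradients actually received. All vectors involved have size $N^{O(1)}$, and all norms are within $N^{O(1)}$ of the Euclidean norm, with exponents independent of $c$. For large $c$, rounding therefore adds at most $N^{-3}$ to the expected error. Markov's inequality finishes the proof. ∎

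**Proof of Theorem 1(a).** Combine (3) and Lemma 9 with $T=\tilde O(\varepsilon^{-2})$. ∎

**The case $1<p\le2$.** Here $\|\cdot\|_L$ is a multiple of $\|\cdot\|_p$, so strong convexity gives
$$(p-1)\|A(x-x^*)\|_L^2\le f(x)^{2/p}-(f^*)^{2/p}.$$
A point with gap $f(x)-f^*\le\gamma=\tilde O(1)$ therefore satisfies the hypothesis of Lemma 9 with $\Delta=\tilde O(\sqrt\gamma)$. So $T=\tilde O(1+1/\gamma)$ steps reduce the gap to $\gamma/2$. Restart, as in [HK14], until $\gamma\le\varepsilon/2$. There are $O(\log N)$ restarts, and the total cost is $\tilde O(sd^2+sd/\varepsilon)$.

### 3.5 Running time for $1\le p\le2$

Lemma 3 and each call to Lemma 5 need only $\tilde O(1)$ passes over a server's nonzero entries, because $C^jRz$ is computed as $C^j(Rz)$. The coordinator's convex programs have size $\tilde O(\mathrm{poly}(d))$ and can be solved to precision $N^{-c}$ by the ellipsoid method. It remains to replace the dense matrix of Lemma 6 and the call to Lemma 5 at every step.

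Run Lemma 7 with $C$ in place of $A$ and loss $|t|^p/(d+1)$. The fixed point $Q^*$ of $\Phi$ then defines the Lewis weights $w_i=t_i(Q^*)^p$ [CP15]. If $\kappa$ is least with $Q\approx_\kappa Q^*$, then (4) gives $\kappa\le64\sqrt\kappa$. So the numbers $\hat w_i=\max_l|(Cz^l)_i|^p$ are $\Omega(w_i)$ and sum to $\tilde O(d)$.

We use the Lewis sampling theorem ([CP15]; [WY23, Theorem A.2]; stated in this form in [LLW23, Lemma 2.5]). Keep rows independently with probabilities $q_i\ge\min(1,w_i\log^{O(1)}N)$ and rescale them by $q_i^{-1/p}$. Whp the resulting matrix $S$ preserves all $\ell_p$ norms on $\mathrm{col}(C)$ within a factor of two.

Let $T$ be the total number of such samples needed. Take $q_i=\max(\min(1,\beta\hat w_i),2^{-h}/T)$ with a suitable $\beta=\tilde O(1)$.

- One sample replaces each use of Lemma 6, with $\ell_p$ in place of $\ell_1$ and $\max(p,p')$ in place of $p'$.
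- One fresh sample replaces each use of Lemma 8. Indeed, Hölder's inequality gives $\langle g,v\rangle\le p\|Sr\|_L^{p-1}\|SAv\|_L$. The failure event contributes negligibly to $\mathbb E\|g\|_*^2$, since $q_i\ge N^{-O(1)}$.

These probabilities do not depend on the iterate. One call to Lemma 5, at $T$ times the rate, includes each $i$ with a known probability at least $\min(1,Tq_i)\ge1-(1-q_i)^T$. The coordinator thins its output into $T$ independent samples. All later work involves only $\tilde O(dT)$ rows. This proves the time bounds in Theorem 2.

## 4. All admissible losses: proof of Theorem 1(b)

Apply Lemma 3 and replace $L$ by $\min(L,16n)$. This loss is admissible and, by (1), has the same approximate minimizers. Every residual $y$ now satisfies $1/(4n)\le L(y)\le16n^2$.

**One vector.** We estimate $L(y)$ from $\tilde O(\varepsilon^{-2})$ oblivious measurements by telescoping over sketch accuracies, as in [WXZ26]. Suppose first that we know a bound $W\ge L(y)$, with $W\le16n^2$. Put $U_0=\varepsilon/(4n^2)$ and write
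$$L=\min(L,U_0)+\sum_{U=U_0,2U_0,4U_0,\dots}\varphi_U,\qquad\varphi_U=\min(U,(L-U)_+).$$
The first term contributes at most $\varepsilon L(y)$, and we ignore it. There are $O(\log N)$ nonzero functions $\varphi_U$. Fix one, and choose $\theta>0$ with $L(\theta)=U$. Then $\varphi_U$ vanishes on $[-\theta,\theta]$ and is $(4U/\theta)$-Lipschitz.

For $1\le k\le\kappa=\lceil\log_2(1/\varepsilon)\rceil$, let $\alpha_k=\min(1,4^{-k}U/(\varepsilon^2W))$. Draw nested samples $I_1\supseteq I_2\supseteq\cdots$ at these rates. Lemma 4, with $\delta=2^{-k}$, gives estimates $\hat y^k$ on $I_k$ from $\tilde O(\varepsilon^{-2})$ measurements.

Put $v_i=\varphi_U(y_i)$, $v_i^k=\varphi_U(\hat y_i^k)$, $e^k=v^k-v$, and $\Sigma_k(u)=\alpha_k^{-1}\sum_{i\in I_k}u_i$. We estimate $\sum_iv_i$ by
$$\Sigma_1(v^1)+\sum_{k<\kappa}\Sigma_{k+1}(v^{k+1}-v^k)=\Sigma_1(v)+\sum_{k<\kappa}(\Sigma_k-\Sigma_{k+1})(e^k)+\Sigma_\kappa(e^\kappa).$$

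For the analysis, set $e^k=0$ in the unlikely event that the $k$th recovery fails. Then $|e_i^k|\le4\cdot2^{-k}U$. Also, $e^k$ is supported on the at most $4W/U$ indices with $|y_i|\ge\theta/2$. The terms on the right behave as follows.

- $\Sigma_1(v)$ is unbiased. It is either exact or has variance at most $UW/\alpha_1=4\varepsilon^2W^2$.
- Given $I_k$ and $\hat y^k$, the $k$th middle term has mean zero. It vanishes if $\alpha_{k+1}=1$. Otherwise its variance is at most $\alpha_{k+1}^{-1}\,\mathbb E\,\Sigma_k((e^k)^2)=O(\varepsilon^2W^2)$.
- $\mathbb E|\Sigma_\kappa(e^\kappa)|=O(\varepsilon W)$.

Rescale $\varepsilon$ by a polylogarithmic factor, and prepare a sketch for each $W=16n^2/2^j\ge1/(4n)$. By Markov's inequality, with probability at least $0.9$ every sketch with $W\ge L(y)$ has error at most $\varepsilon W/100$.

Examine the values of $W$ in decreasing order, and return the first estimate that is at least $W/4$. Every examined $W$ satisfies $W\ge L(y)$, and the last one satisfies $W\le5L(y)$. So the relative error is at most $\varepsilon/20$.

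**All residuals.** Round the values of the $\varphi_U$ in the estimator, and of $L$ in the target, to multiples of $N^{-c}$. For large $c$ the effect is negligible, and these become step functions with $N^{O(1)}$ steps. Say that a random seed *fails at $x$* if the rounded estimate for $y=Ax-b$ differs from the rounded target by a relative error above $\varepsilon/10$.

For a fixed seed, failure is determined by the signs of $N^{O(1)}$ affine functions of $x$. On any $J$ seeds, the points $x\in\mathbb R^d$ therefore induce at most $(JN^{O(1)})^d$ failure patterns. So the failure events have VC dimension $O(d\log N)$.

Take $O(d\log N)$ independent seeds. By the VC theorem, with probability at least $0.99$, fewer than half of them fail at every $x$. The coordinator obtains all the measurements of all columns of $C$, using $\tilde O(d^2/\varepsilon^2)$ queries, and minimizes the median estimate. ∎

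## 5. Finding a hidden correlation

Logarithms in this section are base two. We use the following inequality of Hadar, Liu, Polyanskiy and Shayevitz [HLPS19, §§2, 7], which builds on [LCV17].

Let $Y,Z\in\{\pm1\}^m$ consist of independent pairs of uniform signs with correlation $\rho$. Let $\Pi$ be the transcript of any private-coin interactive protocol on inputs $Y$ and $Z$. Write $P_\Pi^\rho$ for its law, and $P_\Pi^0$ for its law when the inputs are independent. Then
$$D(P_\Pi^\rho\,\|\,P_\Pi^0)\le\rho^2I(\Pi;Y,Z),\tag{6}$$
where the mutual information is taken under correlation $\rho$.

**The problem.** Let $(\Omega,\mu)$ be a probability space. For each $\sigma\in\{\pm1\}^d$, let $g_\sigma:\Omega\to\{\pm1\}$ have mean zero. A secret $\sigma$ is drawn uniformly. Then $m$ independent pairs $(u_i,v_i)$ are drawn with density
$$1+\rho\,g_\sigma(u)g_\sigma(v)$$
with respect to $\mu\times\mu$. Alice gets $U=(u_i)$ and Bob gets $V=(v_i)$.

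Fix an integer $r\le d$. A set of secrets is *small* if it contains at most a $2^{-r}$ fraction of all secrets. A tuple $(\sigma_1,\dots,\sigma_r)$ is *free* if every value of $(g_{\sigma_j}(u))_{j\le r}$ has $\mu$-probability at most $2^{-r+r/m}$.

**Theorem 10.** For every $\alpha>0$ there is $c_\alpha\in(0,1/2)$ with the following property. Suppose $r\ge\alpha d$, $0<|\rho|\le c_\alpha$ and $c_\alpha d\ge\log(1/|\rho|)$. Suppose also that every set of secrets that is not small contains a free $r$-tuple. If Bob outputs a small set containing $\sigma$ with probability at least $1/2$, then the protocol uses $\Omega_\alpha(d^2/\rho^2)$ bits.

Applying (6) directly would give only $d/\rho^2$. We gain another factor of $d$ by showing that $c$ bits reveal only $O(d+c/d)$ bits about the signs belonging to a typical secret. Atypical runs are stopped, a device also used in [Raz17].

*Proof.* Fix the coins so that the protocol is deterministic, and let $c$ be its cost. For a node $\pi$ of the protocol tree, let $S_\pi$ be the set of inputs consistent with Alice's messages. Define $T_\pi$ likewise for Bob. Ignore nodes of measure zero. With $g_\sigma$ applied coordinatewise, put
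$$\phi_{\sigma,\pi}(y)=\frac{\mu^m(S_\pi\mid g_\sigma(U)=y)}{\mu^m(S_\pi)},$$
and define $\psi_{\sigma,\pi}$ from $T_\pi$ in the same way. Both have mean one on the uniform cube. Set
$$K=d+2+(c+1)/r.$$

For each fixed $\sigma$, define a protocol $\Pi^\sigma$ in which the players know $\sigma$. They follow the original protocol, with two changes.

- If Alice's next bit would lead to a node $\pi$ with $\phi_{\sigma,\pi}(g_\sigma(U))>2^K$, she says "stop" instead and the run ends. Bob does the same with $\psi$.
- If a leaf is reached, Bob announces whether his output contains $\sigma$.

Let $\mathcal E$ be the event that someone says "stop" or Bob announces "yes". Under the correlated distribution, $\Pr[\mathcal E]\ge1/2$.

*Step 1: $\mathcal E$ is rare when $\sigma,U,V$ are independent.* Call $U$ *exceptional* if, for some node $\pi$, the set
$$\{\sigma:\phi_{\sigma,\pi}(g_\sigma(U))>2^K\}$$
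is not small. That set then contains a free tuple.

For a fixed free tuple, the joint law of $g_{\sigma_1}(U),\dots,g_{\sigma_r}(U)$ is pointwise at most $2^r$ times uniform. By Markov's inequality, each set $\{y:\phi_{\sigma_j,\pi}(y)>2^K\}$ has uniform measure at most $2^{-K}$. A union bound over nodes and tuples gives
$$\Pr[U\text{ exceptional}]\le2^{c+1}\,2^{dr}\,2^r\,2^{-Kr}=2^{-r}.$$
The same holds for $V$.

The original path depends only on $(U,V)$. If neither input is exceptional, each of its at most $c$ steps stops for only a small set of secrets. Bob's output is also small. Hence, under independence,
$$\Pr\nolimits_0[\mathcal E]\le(c+3)2^{-r}.$$

*Step 2: $\Pi^\sigma$ reveals little about the signs.* Fix $\sigma$, and let $Y=g_\sigma(U)$ and $Z=g_\sigma(V)$. These are $\rho$-correlated uniform signs. Given $(Y,Z)$, the inputs $U,V$ are independent with laws $\mu^m(\cdot\mid Y)$ and $\mu^m(\cdot\mid Z)$, whatever the value of $\rho$. So $\Pi^\sigma$ is a private-coin protocol on $(Y,Z)$.

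Write $p_\pi=\mu^m(S_\pi)\mu^m(T_\pi)$. Summing level by level gives $\sum_\pi p_\pi\le c+1$. On input $(y,z)$, the probability of reaching $\pi$ is at most $p_\pi\phi_{\sigma,\pi}(y)\psi_{\sigma,\pi}(z)$.

If that probability is positive, both ratios are at most $2^K$. This is because each ratio starts at one, changes only when its owner speaks, and is checked at that moment.

Each node is the last node of at most two transcripts. Give those transcripts weight $w=p_\pi/(2(c+1))$. The weights sum to at most one, so
$$I(\Pi^\sigma;Y,Z)\le\mathbb E\log\frac{\Pr[\Pi^\sigma\mid Y,Z]}{w(\Pi^\sigma)}\le2K+\log(c+1)+1.$$

*Step 3: comparison.* Average (6) over $\sigma$ and apply data processing to $\mathcal E$. The divergence between Bernoulli variables with means $a$ and $b$ is at least $a\log(1/b)-1$. Therefore
$$\tfrac12\big(r-\log(c+3)\big)-1\le\rho^2\big(2K+\log(c+1)+1\big).$$

We may assume $c\le d^2/\rho^2$. For small enough $c_\alpha$, this gives $\log(c+3)\le r/2$, and the left side is at least $r/8$. The right side is at most $\rho^2(O(d)+2c/r)$. Since $|\rho|\le c_\alpha$, we conclude that $c=\Omega(r^2/\rho^2)$. ∎

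## 6. Non-convex losses: proof of Theorem 1(c)

Constants in this section may depend on $L$.

### 6.1 From $s$ servers to two parties

This is a symmetrization argument in the style of [PVZ16].

**Lemma 11.** An $s$-server protocol of cost $\mathcal C$ yields a two-party protocol of cost $O(1+\mathcal C/s)$ for the instance $C_A+C_B$, in which Bob is correct with probability at least $0.65$. The entry bound for the $s$-server protocol needs to be larger only by a factor $O(snd)$.

*Proof.* Publicly draw $Z_1,\dots,Z_{s-1}$ with independent entries, uniform among the multiples of $1/M$ of magnitude at most $100n(d+1)M$. Draw a uniform index $j<s$.

Alice simulates server $j$ with input $Z_j+C_A$. Bob simulates the coordinator, the other servers $i<s$ with inputs $Z_i$, and server $s$ with input $C_B-\sum_iZ_i$.

Shifting $Z_j$ by $C_A$ changes its law by at most $1/200$ in total variation. So the joint law of $j$ and the inputs is within $1/200$ of a law in which $j$ is independent of the inputs. Consequently, link $j$ carries more than $100\,\mathcal C/(s-1)$ bits with probability at most $0.015$. Abort in that case. ∎

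By [LLW23, Lemma 3.8], there are $2^{\Omega(d^2)}$ nonsingular $d\times d$ sign matrices $A$ with distinct solutions $A^{-1}e_d$. Give one to Alice and put $b=e_d$. The optimum is zero, so a correct output identifies $A$. By Lemma 11, every admissible loss therefore needs
$$\Omega(sd^2)\text{ bits}.\tag{7}$$

### 6.2 Exponentially many tied solutions

Since $L$ is continuous and not convex, it violates midpoint convexity at some point $t_0$. By evenness and continuity, we may take $t_0$ positive and rational. Define the double well
$$B(t)=L(t_0t-t_0)+L(t_0t+t_0).$$
It is even and nondecreasing on $[1,\infty)$. Its minimum is attained in $[-1,1]$ and is less than $B(0)$. Choose $\nu\in(0,1)$ such that $B(t)\ge\min B+\nu$ whenever $|t|\le\nu$.

Let $K_1$ be a large constant and $\gamma$ a standard Gaussian. Set
$$m=d\lceil\varepsilon^{-2}\rceil,\qquad\lambda=K_1\sqrt{\log(d/\varepsilon)},\qquad G(\tau)=\mathbb EL(\lambda\tau\gamma),\qquad\Lambda=\lceil2G(1)/\nu\rceil.$$
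Since $L(t)\le L(1)(1+t^2)$, both $G(1)$ and $\Lambda$ are $O(\lambda^2)$. Let $z^\circ$ minimize
$$F_0(z)=G(\|z\|_2/\sqrt d)+\frac\Lambda d\sum_{j=1}^dB(z_j)$$
over $[-1,1]^d$, and let $F^\circ$ be the minimum value.

We have $F^\circ\le G(1)+\Lambda\min B=O(\lambda^2)$. By the choice of $\Lambda$, at least half the coordinates of $z^\circ$ have magnitude above $\nu$. So $\tau^\circ=\|z^\circ\|_2/\sqrt d$ lies in $[\nu/\sqrt2,1]$.

Every sign change $\sigma\circ z^\circ$ is also a minimizer. Let $x_\sigma=(\sigma\circ z^\circ)/\|z^\circ\|_2$ and $r=\lfloor\nu^2d/200\rfloor$. For a unit vector $e$, Hoeffding's inequality gives $\Pr_\sigma[\langle e,x_\sigma\rangle>1/4]\le\exp(-\nu^2d/64)$.

Let $E$ be any subspace of dimension at most $r$, with orthogonal projection $P_E$. A $1/2$-net of its unit sphere yields
$$\Pr_\sigma\big[\|P_Ex_\sigma\|_2>1/2\big]\le5^r\exp(-\nu^2d/64)\le2^{-r}.\tag{8}$$

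### 6.3 A frequency that the loss detects

The only admissible polynomials are multiples of $t^2$, so $L$ is not a polynomial. Hence its distributional Fourier transform is not supported at the origin. That is, some $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ has $\int L\hat\chi\ne0$. Put
$$J_u(\xi)=\int L(t)e^{-t^2/(2u^2)}\cos(\xi t)\,dt.$$
By Fubini's theorem and dominated convergence, $\int\chi J_u\to\int L\hat\chi$ as $u\to\infty$. So there is a constant $\xi_0>0$ such that, for all large $u$, some $\xi\ge\xi_0$ satisfies $|J_u(\xi)|=\Omega(1)$.

Take $u=\lambda\tau^\circ$ and $\omega=u\xi$. For $K_1$ large enough, and a constant $c_1>0$, we obtain
$$\big|\mathbb E[L(\lambda\tau^\circ\gamma)\cos(\omega\gamma)]\big|\ge2c_1/\lambda,\qquad e^{-3\omega^2/16}\le1/(2m).\tag{9}$$

Let $\rho$ have sign opposite to this expectation and magnitude $K_2\lambda^5\varepsilon$, for a large constant $K_2$. If $|\rho|$ exceeds the constant allowed in Theorem 10, then $\varepsilon^2\log^5(d/\varepsilon)=\Omega(1)$, and (7) already proves Theorem 1(c). Assume it does not.

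### 6.4 The hidden correlation

The following periodic hidden direction is inspired by continuous LWE [BRST21]. A point of $\Omega$ consists of $u\sim\mathcal N(0,I_d/2)$ and one sign $g_\sigma$ for each secret. Given $u$, these signs are independent with means $\sin(\omega\langle u,x_\sigma\rangle)$. Each sign has overall mean zero.

*Free tuples exist.* In any set of secrets that is not small, (8) lets us choose $\sigma_1,\dots,\sigma_r$ greedily so that each $x_{\sigma_j}$ has projection of norm at most $1/2$ onto the span of its predecessors.

Condition on the projection of $u$ onto that span and on the earlier signs. Then $\langle u,x_{\sigma_j}\rangle$ is Gaussian with variance at least $3/8$. So the conditional bias of $g_{\sigma_j}$ is at most $e^{-3\omega^2/16}\le1/(2m)$. Since $1+1/(2m)\le2^{1/m}$, the tuple is free.

Also $|\rho|\ge\varepsilon$. Thus Theorem 10 applies once $K_L$ is large enough.

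*The rows.* Let $a_i=u_i-v_i$. Under $\mu\times\mu$, the vectors $u-v$ and $u+v$ are independent standard Gaussians. Using $2\sin\alpha\sin\beta=\cos(\alpha-\beta)-\cos(\alpha+\beta)$, the density of $a_i$ given $\sigma$, relative to $\mathcal N(0,I_d)$, is
$$1+\frac\rho2\Big(\cos(\omega\langle a,x_\sigma\rangle)-e^{-\omega^2/2}\Big).\tag{10}$$

Call a unit vector $w$ *far* if $|\langle w,x_\sigma\rangle|\le1/2$. Under the standard Gaussian, $\langle a,x_\sigma\rangle$ then has conditional variance at least $3/4$ given $\langle a,w\rangle$. By (9) and (10), for far $w$ the density of $\langle a_i,w\rangle$ is at least $1-1/m$ times the standard Gaussian density.

### 6.5 The regression instance

Alice forms the rows $\lambda u_i/\sqrt d$ and Bob forms the rows $-\lambda v_i/\sqrt d$, all with response zero. They round and clip the entries, using a suitable $M=\mathrm{poly}(d/\varepsilon)$. Write the sums as $\lambda\tilde a_i/\sqrt d$.

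For each $j\le d$, Bob appends $\Lambda m/d$ copies of the row $t_0e_j$ with response $t_0$, and as many with response $-t_0$. Then $n=(1+2\Lambda)m$, and the objective divided by $m$ is
$$F(z)=\frac1m\sum_{i=1}^mL\big(\lambda\langle\tilde a_i,z\rangle/\sqrt d\big)+\frac\Lambda d\sum_{j=1}^dB(z_j).$$

Fix $\sigma$, and let $a$ have law (10). With probability at least $0.95$, all of the following hold.

1. $\|\tilde a_i-a_i\|_2\le\varepsilon$ for all $i$.
2. $|\langle\tilde a_i,x_\sigma\rangle|\le\lambda$ for all $i$.
3. For all unit $w$ and all $\theta\ge0$, the fraction of $i$ with $|\langle\tilde a_i,w\rangle|>\theta$ is within $O(\varepsilon)$ of $\Pr[|\langle a,w\rangle|>\theta]$.

Items 1 and 2 follow from Gaussian tails, since all relative densities are at most two. Item 3 for the unrounded $a_i$ is the VC theorem for halfspaces. Rounding shifts thresholds by at most $\varepsilon$, which changes probabilities by $O(\varepsilon)$.

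For $0\le\tau\le1$, let $L_\tau(t)=L(\lambda\tau\min(|t|,\lambda))$. It is monotone in $|t|$ and bounded by $\lambda^4L(1)$. Integrating item 3 over its level sets gives, for all unit $w$,
$$\frac1m\sum_iL_\tau(\langle\tilde a_i,w\rangle)=\mathbb EL_\tau(\langle a,w\rangle)\pm O(\lambda^4\varepsilon).\tag{11}$$

*The planted solution is good.* Apply (11) with $w=x_\sigma$ and $\tau=\tau^\circ$. By item 2, the truncation does not affect the left side, and removing it only increases the right side. By (9), (10) and the sign of $\rho$,
$$F(\sigma\circ z^\circ)\le F^\circ-c_1|\rho|/\lambda+O(\lambda^4\varepsilon).\tag{12}$$

*Far solutions are bad.* Suppose $z\ne0$ and $w=z/\|z\|_2$ is far. Let $z'$ be $z$ clipped to $[-1,1]^d$, and put $\tau=\|z'\|_2/\sqrt d$. By monotonicity and (11), the first term of $F(z)$ is at least
$$(1-1/m)\,\mathbb EL_\tau(\gamma)-O(\lambda^4\varepsilon)\ge G(\tau)-O(\lambda^4\varepsilon).$$
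The last step uses the Gaussian tail beyond $\lambda$. Clipping does not increase the second term of $F$. Hence
$$F(z)\ge F_0(z')-O(\lambda^4\varepsilon)\ge F^\circ-O(\lambda^4\varepsilon).\tag{13}$$
This also holds for $z=0$, since $F(0)=F_0(0)$.

*Conclusion.* The implied constants in (12) and (13) do not depend on $K_2$. We have $c_1|\rho|/\lambda=c_1K_2\lambda^4\varepsilon$ and $F^\circ=O(\lambda^2)$. So for large $K_2$, every $(1+\varepsilon)$-approximate solution $z$ satisfies $|\langle z,x_\sigma\rangle|>\|z\|_2/2$.

Bob runs the protocol of Lemma 11 and outputs all secrets satisfying this inequality. By (8), that set is small. It contains $\sigma$ with probability at least $0.6$. Theorem 10 now gives
$$\mathcal C=\Omega(sd^2/\rho^2)=\Omega\!\left(\frac{sd^2}{\varepsilon^2\log^5(d/\varepsilon)}\right).\qquad∎$$

## 7. Completing Theorem 2

Approximating $\|\cdot\|_p$ and approximating $\|\cdot\|_p^p$ are equivalent up to a constant factor in $\varepsilon$. By homogeneity, our rational inputs are equivalent to the integer inputs of [LLW23].

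For $1\le p\le2$, Section 3 gives the upper bounds and running times. The matching lower bounds are [LLW23, Theorems 3.7 and 3.10], as listed in the table.

For $0<p<1$, Theorem 1(b) and (c) apply when $d\ge K_L\log(1/\varepsilon)$. For smaller $d$, the $\Omega(sd/\varepsilon^2)$ bound of [LLW23] is already $\tilde\Omega(sd^2/\varepsilon^2)$. ∎

**What remains open.** For convex losses other than $|t|^p$, we have not determined the power of $1/\varepsilon$ in the term linear in $d$. Our $\ell_1$ protocol uses $\tilde O(\varepsilon^{-2})$ rounds, and we do not know how few rounds suffice at optimal communication.
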